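\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Effective stability without normal forms for Gevrey and finitely
differentiable Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounemoura proved Nekhoroshev estimates for perturbations of Diophantine Morse
integrable Hamiltonians, over exponentially long times in the Gevrey case and
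polynomially long times in the $C^k$ case. We give a short self-contained proof
of both theorems, with slightly better exponents. Normal forms are replaced by an
explicit adiabatic invariant, evaluated along a single solution, and the geometric
part is reduced to one maximality argument. We also show that the accompanying
genericity statement, in which a linear form is subtracted from the integrable
part, is false for $n\geq2$ degrees of freedom. We prove that it becomes true with
polynomials of degree $n$, and with no smaller degree.
\end{abstract}

\section{Introduction}

\paraga Let $(\theta,I)\in\T^n\times\R^n$ be angle-action coordinates, where
$\T^n=\R^n/\Z^n$, and let
\[ H(\theta,I)=h(I)+f(\theta,I),\qquad |f|<\eps, \]
be a near-integrable Hamiltonian. The actions are constant when $f=0$. In general
they move with speed at most of order $\eps$, and the problem of effective
stability is to confine them for much longer than $\eps^{-1}$. Nekhoroshev
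(\cite{Nek77}) did so for $H$ analytic and $h$ steep: every solution satisfies
\[ |I(t)-I(0)|\leq c_1\eps^b,\qquad |t|\leq\exp(c_2\eps^{-a}). \]
His proof has an analytical part, which builds a normal form near each resonance,
and a geometric part, which organizes the resonances into a covering of the action
space (see \cite{GCB16} for a modern version).

\paraga For quasi-convex $h$, Lochak (\cite{Loc92}) found that it suffices to
average along periodic frequencies, which Dirichlet's theorem provides. His method
was carried over to Gevrey systems by Marco and Sauzin (\cite{MS02}) and to $C^k$
systems by Bounemoura (\cite{Bou10}). Without convexity, Niederman
(\cite{Nie04}, \cite{Nie07}) observed that a drifting solution must pass near more
and more independent periodic frequencies, and he introduced the Diophantine steep
and Diophantine Morse conditions. Bounemoura and Niederman (\cite{BN12}) obtained
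the corresponding normal forms by composing periodic averagings. Bounemoura
(\cite{Bou11}) then combined the normal forms of \cite{MS02} and \cite{Bou10} with
the scheme of \cite{BN12} to prove the following result.

\begin{theorem}\label{intro1}
A Diophantine Morse integrable Hamiltonian is exponentially stable in the Gevrey
category, and polynomially stable in the $C^k$ category.
\end{theorem}

The precise statements are Theorems~\ref{thmG} and~\ref{thmC}. Later treatments of
non-analytic systems also rest on resonant normal forms. These are built in
ultra-differentiable classes in \cite{BF21}, globally and with cut-offs in
\cite{BL20}, and through analytic smoothing in \cite{BMM22}. Gelfreich and Vieiro
(\cite{GV24}) do without normal forms for analytic maps with a convex integrable
part, by approximating an iterate of the map by a Hamiltonian flow.

\paraga Our purpose is to prove Theorem~\ref{intro1} using little more than
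Taylor's formula and Dirichlet's theorem. There are two steps.

First, if $T\nabla h(I)$ stays close to an integer vector $p$, then $p\cdot I$ is
almost conserved. We prove this by differentiating one explicit
expression,~\eqref{inv}. There is no homological equation, normalizing
transformation, complex extension or smoothing. The regularity of $H$ only decides
the order at which Taylor's formula is used.

Second, this conservation law concerns the original actions, so it holds for
several vectors $p$ at once. Hence no averagings have to be composed, and the
solution need not be followed through successive coordinate systems. We choose a
time at which the number of independent vectors $p$ is maximal, and show that a
drift would produce one more.

Several ideas are borrowed. The first step is a form of Neishtadt's theorem
(\cite{Nei84}), used in the manner of Lochak. Averaging by finite differences along
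an orbit, and the fact that the terms of the perturbation series are polynomial in
time, are central to \cite{GV24} and \cite{GV26}, the works closest to
Section~\ref{ana}. In numerical analysis, modified energies are computed from a
single trajectory in \cite{SH01} and \cite{MN14}, and are obtained by recognizing a
bilinear term as a total derivative in \cite{HL04}. The mechanism which produces a
new periodic vector in the second step is Niederman's.

\paraga Theorems~1.1 and~1.2 of \cite{Bou11} further assert that, for arbitrary
$h$, these estimates apply to $h(I)-\xi\cdot I$ for almost every $\xi\in\R^n$. This
is deduced from Theorem~2.2 of that paper, quoted from \cite{Nie07}, according to
which almost all these functions are Diophantine Morse. \emph{These assertions are
false for $n\geq2$.} Indeed, for
\[ H=I_1I_2-\xi\cdot I+\eps\sin2\pi\theta_1 \]
and any small $\xi$, there is a solution with $\theta_1=0$, $I_2=\xi_1$ and
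$I_1(t)=-2\pi\eps t$. This is Nekhoroshev's classical example of fast drift, which
the linear term merely translates. Theorem~\ref{intro1} is not affected. Moreover,
the conclusion that effective stability is prevalent can be saved, as follows.

\begin{theorem}\label{intro2}
Let $h$ be any Gevrey (resp.\ $C^k$, $k\geq2$) function on a ball of $\R^n$. For
Lebesgue almost every polynomial $P$ of degree at most $n$, the integrable
Hamiltonian $h+P$ is exponentially (resp.\ polynomially) stable. More precisely, it
satisfies the estimates of Theorem~\ref{thmS} with
$A=3^{-1}(9n^2+3n+6)^{-n}$. For $n\geq2$, the degree $n$ cannot be lowered.
\end{theorem}

The proof is in Appendix~\ref{preva}, which is not needed for
Theorem~\ref{intro1}.

\section{Main results}

\paraga We write $|\cdot|$, $\|\cdot\|$ and $|\cdot|_1$ for the supremum, Euclidean
and $\ell^1$ norms of vectors, and $|l|$ for the length of a multi-index. Let
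$B_R=\{I\in\R^n: |I|<R\}$. For functions on $\T^n\times B_R$, and for
$\alpha\geq1$, $L>0$, $k\geq2$, the Gevrey and $C^k$ norms are
\[ |u|_{\alpha,L}=\sum_{l\in\N^{2n}}\frac{L^{\alpha|l|}}{(l!)^{\alpha}}
\sup|\partial^lu|,\qquad
|u|_k=\sum_{|l|\leq k}\frac1{l!}\sup|\partial^lu|. \]
A subspace $\Lambda\subseteq\R^n$ has \emph{height at most $N$} if $\Lambda^\perp$
is spanned by a (possibly empty) set of vectors $p\in\Z^n$ with $|p|_1\leq N$. The
orthogonal projection onto $\Lambda$ is denoted by $\Pi_\Lambda$. Here is
Definition~2.1 of \cite{Bou11}, written without coordinates.

\begin{definition}
The function $h$ is \emph{Diophantine Morse}, $h\in DM_\gamma^\tau(B_R)$, if for
every integer $N\geq1$, every $\Lambda$ of height at most $N$, every $I\in B_R$ and
every $v\in\Lambda\setminus\{0\}$,
\[ \|\Pi_\Lambda\nabla h(I)\|\leq\gamma N^{-\tau}\quad\Longrightarrow\quad
\|\Pi_\Lambda\nabla^2h(I)v\|>\gamma N^{-\tau}\|v\|. \]
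\end{definition}

\paraga The next two statements are Theorems~2.4 and~2.5 of \cite{Bou11}. In both,
$H=h+f$, $h\in DM_\gamma^\tau(B_R)$ with $\tau\geq2$ and $0<\gamma\leq1$, and
\[ a=b=3^{-1}(2(n+1)\tau)^{-n}. \]

\begin{theorem}\label{thmG}
Suppose $|h|_{\alpha,L}=1$ and $|f|_{\alpha,L}<\eps$. If
$\eps\leq\eps_0(n,R,L,\alpha,\gamma,\tau)$, every solution with $I(0)\in B_{R/2}$
satisfies
\[ |I(t)-I(0)|<(n+1)^2\eps^b,\qquad |t|\leq\exp(\eps^{-a/\alpha}). \]
\end{theorem}

\begin{theorem}\label{thmC}
Suppose $|h|_k=1$ and $|f|_k<\eps$, where $k\geq k^*n+1$ for an integer $k^*\geq1$.
If $\eps\leq\eps_0(n,R,k,\gamma,\tau)$, every solution with $I(0)\in B_{R/2}$
satisfies
\[ |I(t)-I(0)|<(n+1)^2\eps^b,\qquad |t|\leq\eps^{-k^*a}. \]
\end{theorem}

\paraga The proof uses only one property of $h$, a variant of the Diophantine
steepness of \cite{Nie07}. We isolate it, since it is the property that we shall
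show to be prevalent.

\begin{definition}
Fix $\nu\geq5/2$ and $\sigma\geq2$, and let $0<r<1$. An \emph{$r$-channel} is a
continuous path $\Gamma:[0,1]\to B_R$ with $\|\Gamma(1)-\Gamma(0)\|=r$ such that,
for some $\Lambda$ of height at most $r^{-1/\nu}$,
\[ \|\Pi_{\Lambda^\perp}(\Gamma(s)-\Gamma(0))\|\leq r^\sigma,\qquad
\|\Pi_\Lambda\nabla h(\Gamma(s))\|\leq r^\sigma,\qquad s\in[0,1]. \]
We say that $h$ satisfies $(S_{\nu,\sigma})$ if, for some $r_*>0$, it has no
$r$-channel with $r\leq r_*$.
\end{definition}

From now on we assume either $|h|_{\alpha,L}\leq M$ and $|f|_{\alpha,L}<\eps$ (the
Gevrey case), or $|h|_k\leq M$ and $|f|_k<\eps$ with $k\geq2$ (the $C^k$ case). The
letters $c,C$ stand for positive constants depending only on $n,R,M$ and on
$\alpha,L$ or $k$. We put
\[ \mathcal T(\eta)=\exp(c\eta^{-1/\alpha})\ \text{ in the Gevrey case},\qquad
\mathcal T(\eta)=\eta^{-k}\ \text{ in the $C^k$ case}, \]
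where $c$ is fixed in the proof of Proposition~\ref{cons}.

\begin{theorem}\label{thmS}
Let $h$ satisfy $(S_{\nu,\sigma})$, and let $A=3^{-1}((n+\sigma)\nu)^{-n}$. If
$\eps$ is small enough, in terms of $\nu,\sigma,r_*$ and the parameters above, every
solution with $I(0)\in B_{R/2}$ satisfies
\[ \|I(t)-I(0)\|<2\eps^A,\qquad |t|\leq\mathcal T(\eps^A). \]
\end{theorem}

As in \cite{Bou11}, the polynomial estimates improve on the trivial bound
$|\dot I|\leq\eps$ only when $k$ is large.

\section{Analytical part}\label{ana}

Near a periodic frequency, and in a rotating frame, the system is slow and periodic
in time. We study such systems in Section~\ref{ana1} and return to $H$ in
Section~\ref{ana2}.

\subsection{Slow periodic systems}\label{ana1}

\paraga Let $U\subseteq\R^{2n}$ be open and convex, let $m\geq2$ be an integer and
let $0<\rho\leq1$. For a function $F$ of $z\in U$, and possibly of $t\in\R$, set
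\begin{equation}\label{norm}
\langle F\rangle=\sum_{|l|<m}\frac{\rho^{|l|}}{l!}\sup|\partial_z^lF|,
\end{equation}
summing over the components if $F$ is a vector. Let $G(z,t)$ be of class $C^m$ on
$U\times\R$ and $1$-periodic in $t$. Write $\nabla G$ for its gradient in $z$, and
assume that for some $\mu>0$ and all $z,t,t'$,
\begin{equation}\label{slow}
\langle\nabla G\rangle\leq\mu,\qquad |G(z,t)-G(z,t')|\leq\mu,\qquad
\lambda:=m\mu/\rho\leq1.
\end{equation}
Let $z(t)=(x(t),y(t))\in U$ solve $\dot x=\partial_yG$, $\dot y=-\partial_xG$, and
let $E(t)=G(z(t),t)$ be its energy. With
$\Omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$, we have
\begin{equation}\label{ham}
|\dot z|_1\leq\mu,\qquad \nabla G(z(t),t)\cdot v=\Omega(\dot z(t),v),\quad
v\in\R^{2n}.
\end{equation}

We use the centered difference operator
\[ Du(t)=\sum_{j=1}^mc_j\big(u(t+j)-u(t-j)\big),\qquad
c_j=\frac{(-1)^{j+1}(m!)^2}{j\,(m+j)!\,(m-j)!}. \]
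The number $\pm c_j$ is the derivative at $0$ of the Lagrange basis polynomial of
the node $\pm j$ among $-m,\dots,m$. Hence $Du(0)=u'(0)$ when $u$ is a polynomial of
degree at most $2m$, and in particular $\sum_j2jc_j=1$. Note also that
$|c_j|\leq1/j$.

\paraga The main point is that $D$ almost obeys the chain rule along a solution.
Since its steps are integers, it does not see the explicit dependence of $G$ on
time.

\begin{lemma}\label{chain}
If $z$ is defined on $[t-m,t+m]$, then
\[ |DE(t)-\Omega(\dot z(t),Dz(t))|\leq2m\mu\lambda^m. \]
\end{lemma}

\begin{proof}
By a translation of time, it is enough to prove this at $t=0$. Let $\mathcal P_i$
be the space of functions $\sum_{d=0}^it^da_d(t)$ with $a_d$ continuous and
$1$-periodic. Then $\mathcal P_i\mathcal P_{i'}\subseteq\mathcal P_{i+i'}$.
Primitives of elements of $\mathcal P_i$ lie in $\mathcal P_{i+1}$, as one sees by
splitting off the mean of $a_d$ and integrating by parts. On the integers, an
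element of $\mathcal P_i$ agrees with a polynomial of degree at most $i$.

An \emph{expansion of order $q$ and size $K$} of a function $u$ on $[-m,m]$ is a
decomposition into continuous functions
\[ u=\sum_{i=0}^q\lambda^iu_i,\qquad u_i\in\mathcal P_i\ \text{ for }i<q,\qquad
\sum_{i=0}^q\sup_{[-m,m]}|u_i|\leq K. \]
Expansions of order $q$ can be added, and their sizes add. They can also be
multiplied, by collecting all powers $\lambda^i$ with $i\geq q$ in the last term.
Since $\lambda\leq1$, their sizes then multiply.

Let $w(t)=z(t)-z(0)$. We claim that for $1\leq q\leq m$, \emph{each component of
$w$ has an expansion of order $q$ and size $\rho$, which has no term of index $0$
and whose terms all vanish at $t=0$}. For $q=1$ this is the bound
$|w|\leq m\mu=\lambda\rho$.

Assume the claim for some $q$, and let $F(z,t)$ be of class $C^q$ and $1$-periodic
in $t$. Taylor's formula in $z$, with integral remainder, gives
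\begin{equation}\label{taylor}
F(z(t),t)=\sum_{|l|\leq q}F_l(t)\,w(t)^l,\qquad
|F_l|\leq\frac1{l!}\sup|\partial_z^lF|.
\end{equation}
For $|l|<q$ we have $F_l(t)=\partial_z^lF(z(0),t)/l!$, which is in $\mathcal P_0$.
For $|l|=q$ the coefficient $F_l$ is merely continuous, but then the expansion of
$w^l$ consists of its last term only. So $F(z(t),t)$ has an expansion of order $q$
and size $\sum_{|l|\leq q}\rho^{|l|}\sup|\partial^l_zF|/l!$.

If $q<m$, apply this to the components of $\nabla G$. It shows that each component
of $\dot w$ has an expansion $\sum_{i\leq q}\lambda^iv_i$ of size $\mu$. The
corresponding component of $w$ equals
\[ \sum_{i=0}^q\lambda^{i+1}\Big(\lambda^{-1}\int_0^tv_i(s)\,ds\Big), \]
an expansion of order $q+1$ and size $m\mu/\lambda=\rho$. This proves the claim.

Now use \eqref{taylor} with $q=m$ and $F(z)=G(z,0)$, and discard the terms with
$|l|\leq1$. We obtain an expansion $\sum_{i\leq m}\lambda^iu_i$ of
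\[ u(t)=G(z(t),0)-G(z(0),0)-\nabla G(z(0),0)\cdot w(t), \]
of size $\sum_{2\leq|l|\leq m}\rho^{|l|}\sup|\partial_z^lG|/l!
\leq\langle\nabla G\rangle\leq\mu$. For $i<m$, the term $u_i$ is a linear
combination of products of at least two terms from the expansions of $w$, with
indices adding up to $i$. On the integers it therefore agrees with a polynomial of
degree at most $i$ which is divisible by $t^2$. Thus $Du_i(0)=0$, and
\[ |Du(0)|=\lambda^m|Du_m(0)|\leq2m\mu\lambda^m. \]
Finally, $G(z(j),0)=E(j)$ for integer $j$, so that
$Du(0)=DE(0)-\Omega(\dot z(0),Dz(0))$ by~\eqref{ham}.
\end{proof}

\paraga Both terms in Lemma~\ref{chain} are total derivatives, and this gives the
adiabatic invariant.

\begin{lemma}\label{adia}
If $t_0\leq t_1$ and $z$ is defined on $[t_0-m,t_1+m]$, then
\[ |E(t_1)-E(t_0)|\leq m\mu\big(10+2\lambda^m(t_1-t_0)\big). \]
\end{lemma}

\begin{proof}
For $t\in[t_0,t_1]$, define
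\begin{equation}\label{inv}
\mathcal E(t)=\sum_{j=1}^mc_j\left(\int_{t-j}^{t+j}E(s)\,ds
-\int_{t-j}^t\Omega\big(\dot z(s),z(s+j)-z(t)\big)\,ds\right).
\end{equation}
The derivative of the second integral is
\[ \Omega\big(\dot z(t),z(t+j)-z(t)\big)-\Omega\big(z(t)-z(t-j),\dot z(t)\big)
=\Omega\big(\dot z(t),z(t+j)-z(t-j)\big). \]
Hence $\dot{\mathcal E}=DE-\Omega(\dot z,Dz)$, and
$|\dot{\mathcal E}|\leq2m\mu\lambda^m$ by Lemma~\ref{chain}. On the other hand,
\eqref{slow} and \eqref{ham} give $|E(s)-E(t)|\leq\mu+m\mu^2\leq2\mu$ for
$|s-t|\leq m$. Since $\sum_j2jc_j=1$,
\[ |\mathcal E(t)-E(t)|\leq\sum_{j=1}^m\frac1j\,(4j\mu+j^2\mu^2)\leq5m\mu. \]
The lemma follows from these two bounds.
\end{proof}

\subsection{Dynamical consequences}\label{ana2}

The geometric part needs only the following fact about the flow of $H=h+f$.

\begin{proposition}\label{cons}
Let $\eta>0$ be small enough, in terms of $n,R,M$ and $\alpha,L$ or $k$. Let
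$I_*\in B_{3R/4}$, $p\in\Z^n$, $T\geq1$ and $r>0$ satisfy
\[ |T\nabla h(I_*)-p|\leq n\eta,\qquad \sqrt\eps\leq r\leq\eta/T. \]
If a solution satisfies $\|I(t)-I_*\|\leq r$ on an interval $[t_0,t_1]$ of length at
most $\mathcal T(\eta)$, then
\[ |p\cdot(I(t_1)-I(t_0))|\leq\sqrt\eps. \]
\end{proposition}

\begin{proof}
Lift $\theta$ to $\R^n$, and put $x(t)=\theta(Tt)-tp$ and
$y(t)=(I(Tt)-I_*)/\sqrt\eps$. This is a solution for the Hamiltonian
\[ G(x,y,t)=T\eps^{-1/2}H(x+tp,\,I_*+\sqrt\eps\,y)-p\cdot y \]
on $U=\R^n\times\{\|y\|<2r/\sqrt\eps\}$, which is $1$-periodic in $t$. As $H$ is
conserved, $E(t)+p\cdot y(t)$ is constant. So we must show that
$|E(t_1/T)-E(t_0/T)|\leq1$.

In the $C^k$ case take $m=k$ and $\rho=1$. In the Gevrey case take
$\rho=\rho_0m^{1-\alpha}$, where $\rho_0=\min\{1,(L/4)^\alpha\}$ and $m$ is chosen
below. By Lemma~\ref{tech}, in the variables $(\theta,I)$ we have
$\langle\nabla h\rangle\leq C$ and $\langle\nabla f\rangle\leq C\eps$, uniformly in
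$m$. Now
\[ \partial_xG=T\eps^{-1/2}\partial_\theta f,\qquad
\partial_yG=\big(T\nabla h(I_*+\sqrt\eps\,y)-p\big)+T\partial_If. \]
The bracket is at most $n\eta+CTr\leq C\eta$ on $U$. Its derivatives, and the terms
containing $f$, all carry a factor $T\sqrt\eps\leq\eta$. Also
$|G(z,t)-G(z,t')|\leq2T\sqrt\eps$. Thus the first two conditions in \eqref{slow}
hold with $\mu=C\eta$.

In the Gevrey case, let $m$ be the largest integer for which
$\lambda=m^\alpha\mu/\rho_0\leq1/12$. For small $\eta$ we have $m\geq2$ and
$m\geq c\eta^{-1/\alpha}$, which fixes $c$ and gives
$\lambda^m\mathcal T(\eta)\leq1$. In the $C^k$ case, $\lambda=k\mu\leq C\eta$ and
$\lambda^m\mathcal T(\eta)\leq C$. In both cases, for small $\eta$,
\[ m\mu\leq\lambda\leq1/12,\qquad
m\mu\big(10+2\lambda^m\mathcal T(\eta)\big)\leq1. \]
Since $\|\dot y\|\leq\mu$ and $m\mu<1\leq r/\sqrt\eps$, the solution extends within
$U$ to $[t_0/T-m,\,t_1/T+m]$. Lemma~\ref{adia} now gives the result.
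\end{proof}

\section{Geometric part}\label{geo}

We use Dirichlet's theorem in the following form: given $v\in\R^n$ and $0<\eta<1$,
there are $p\in\Z^n$ and an integer $q$ with $1\leq q\leq(2/\eta)^n$ and
$|qv-p|\leq\eta$.

\subsection{Drifting solutions}

\begin{proof}[Proof of Theorem~\ref{thmS}]
Let $\beta=(n+\sigma)\nu>6$ and $\eta=\eps^A$, and define
\[ r_j=\eta^{\beta^j},\qquad Q_j=r_j^{-1/\nu},\qquad 0\leq j\leq n. \]
Then $r_0=\eta$, $r_n=\eps^{1/3}$ and $Q_{j+1}=r_j^{-n-\sigma}$. Summing a geometric
series gives $Q_1\cdots Q_n\leq Q_n^{6/5}\leq r_n^{-12/25}$, while
$\sqrt\eps=r_n^{3/2}$. So for small $\eps$,
\begin{equation}\label{scales}
nQ_1\cdots Q_n\sqrt\eps<r_n,\qquad\qquad
Q_jr_j\leq r_1^{1/2}\leq\eta^3\quad(j\geq1).
\end{equation}

Suppose that the conclusion fails. Stopping at the first exit time, we get a compact
interval $J$ of length at most $\mathcal T(\eta)$ on which $I(t)\in B_{3R/4}$, and
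such that the actions at its two ends are at distance $2\eta$. Write
$\omega(t)=\nabla h(I(t))$.

Let $j\in\{0,\dots,n\}$ be the \emph{largest} integer for which there are a time
$t\in J$, independent vectors $p_1,\dots,p_j\in\Z^n$ and real numbers
$T_1,\dots,T_j$ with
\begin{equation}\label{rank}
1\leq T_i\leq Q_i,\qquad |p_i|_1\leq Q_i,\qquad |T_i\omega(t)-p_i|\leq j\eta
\qquad(1\leq i\leq j).
\end{equation}
For $j=0$ nothing is required. Let $V$ be the span of the $p_i$. The subspace
$\Lambda=V^\perp$ has height at most $Q_j$.

At one end of $J$, the action is at distance at least $\eta\geq r_j$ from $I(t)$.
Moving from $t$ towards that end, forwards or backwards in time, let $t'$ be the
first time with $\|I(t')-I(t)\|=r_j$. Let $J'$ be the interval between $t$ and $t'$.

\medskip\noindent\emph{The drift is along $\Lambda$.}
By \eqref{scales} and \eqref{rank}, Proposition~\ref{cons} applies to each pair
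$(p_i,T_i)$, with $I_*=I(t)$ and $r=r_j$. Therefore
$|p_i\cdot(I(s)-I(t))|\leq\sqrt\eps$ for $s\in J'$. We have
$\Pi_Vv=\sum_i(p_i\cdot v)\,p_i^*$, where $(p_i^*)$ is the basis of $V$ dual to
$(p_i)$. The length of $p_i^*$ is the volume spanned by the vectors other than
$p_i$, divided by the volume spanned by all of them. The latter is at least $1$,
because its square is a positive integer. Thus $\|p_i^*\|\leq Q_1\cdots Q_n$, and
\eqref{scales} yields
\begin{equation}\label{along}
\|\Pi_V(I(s)-I(t))\|<r_n,\qquad s\in J'.
\end{equation}
If $j=n$, then $V=\R^n$ and this is false at $s=t'$. So $j<n$, and
$r_n\leq r_j^\sigma$.

\medskip\noindent\emph{There is one more vector.}
The path of the actions from $t$ to $t'$ is not an $r_j$-channel. In view of
\eqref{along}, there must be $s\in J'$ with
\[ \|\Pi_\Lambda\omega(s)\|>r_j^\sigma. \]
Apply Dirichlet's theorem to $T_*\omega(s)$, where
$T_*=\sqrt n\,\eta\,r_j^{-\sigma}\geq1$. We obtain $p_{j+1}\in\Z^n$ and
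$T_{j+1}=qT_*$ such that $|T_{j+1}\omega(s)-p_{j+1}|\leq\eta$ and
\[ \max\{T_{j+1},|p_{j+1}|_1\}\leq C\eta^{1-n}r_j^{-\sigma}\leq C\eta\,Q_{j+1}
\leq Q_{j+1}. \]
This vector is not in $V$, because
\[ \|\Pi_\Lambda p_{j+1}\|\geq T_*\|\Pi_\Lambda\omega(s)\|-\sqrt n\,\eta>0. \]
For the earlier vectors, $1\leq i\leq j$, we have by \eqref{scales}
\[ |T_i\omega(s)-p_i|\leq j\eta+CQ_jr_j\leq(j+1)\eta. \]
So \eqref{rank} holds at the time $s$ with $j+1$ in place of $j$, which contradicts
the maximality of $j$.
\end{proof}

\subsection{Proof of Theorems~\ref{thmG} and~\ref{thmC}}

\begin{proof}
We check that $h$ satisfies $(S_{\nu,\sigma})$ with $\nu=5\tau/4$ and $\sigma=2$.
Suppose that $\Gamma$ is an $r$-channel along $\Lambda$, with $r$ small.

If $n=1$, then $\Lambda=\R$ and $|h'|\leq r^2\leq\gamma$ on an interval of length
$r$. Hence $|h''|>\gamma$ on this interval, and $\gamma r\leq2r^2$.

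If $n\geq2$, the derivatives of $h$ up to order three are bounded by $C$, since
$k\geq n+1$ in the $C^k$ case. The height of $\Lambda$ is at most
$N=\lfloor r^{-1/\nu}\rfloor$, and $\gamma N^{-\tau}\geq\gamma r^{4/5}\geq r^2$. The
vector $v=\Pi_\Lambda(\Gamma(1)-\Gamma(0))$ is within $r^2$ of
$\Gamma(1)-\Gamma(0)$, so $\|v\|\geq r/2$. The Diophantine Morse condition at
$\Gamma(0)$ and Taylor's formula give
\[ \tfrac12\gamma r^{9/5}\leq\|\Pi_\Lambda\nabla^2h(\Gamma(0))v\|
\leq\|\Pi_\Lambda(\nabla h(\Gamma(1))-\nabla h(\Gamma(0)))\|+Cr^2\leq(C+2)r^2. \]

In both cases we reach a contradiction for $r\leq r_*$, where $r_*$ depends only on
the parameters allowed for $\eps_0$. So Theorem~\ref{thmS} applies, with $M=1$ and
\[ A=3^{-1}\big(\tfrac54(n+2)\tau\big)^{-n}>3^{-1}(2(n+1)\tau)^{-n}=a=b. \]
For small $\eps$ we have $2\eps^A<(n+1)^2\eps^b$,
$c\eps^{-A/\alpha}\geq\eps^{-a/\alpha}$ and $\eps^{-kA}\geq\eps^{-k^*a}$. This
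proves both theorems.
\end{proof}

\appendix

\section{A technical estimate}

Here the norm \eqref{norm} is taken on $\T^n\times B_R$.

\begin{lemma}\label{tech}
If $m=k$ and $\rho=1$, then $\langle\nabla u\rangle\leq2nk|u|_k$. If $m\geq2$ is
arbitrary and $\rho=\min\{1,(L/4)^\alpha\}\,m^{1-\alpha}$, then
$\langle\nabla u\rangle\leq2n\,4^nL^{-\alpha}|u|_{\alpha,L}$.
\end{lemma}

\begin{proof}
Let $l,e$ be multi-indices with $|l|<m$ and $|e|=1$. The first bound follows from
$(l+e)!\leq m\,l!$. For the second, $(l+e)!\leq2^{|l|}l!$ and $l!\leq m^{|l|}$ give
\[ \frac{\rho^{|l|}}{l!}\sup|\partial^{l+e}u|
\leq\Big(\frac{2^\alpha m^{\alpha-1}\rho}{L^\alpha}\Big)^{|l|}
L^{-\alpha}|u|_{\alpha,L}\leq2^{-|l|}L^{-\alpha}|u|_{\alpha,L}, \]
and we sum over $l$ and $e$.
\end{proof}

\section{Prevalence}\label{preva}

\paraga The stability statement in Theorem~\ref{intro2} follows from
Theorem~\ref{thmS} and the next proposition, since polynomials have finite Gevrey
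and $C^k$ norms on $B_R$. The proposition is in the spirit of Nekhoroshev's theorem
on the genericity of steepness (\cite{Nek73}), but its proof is a direct count.

\begin{proposition}
Let $|h|_2<\infty$ and $\sigma=3n^2+2$. For almost every polynomial $P$ of degree at
most $n$, the function $h+P$ satisfies $(S_{3,\sigma})$.
\end{proposition}

\begin{proof}
Fix a ball $\mathcal B$ in the space of such polynomials. In this proof, constants
may depend on $\mathcal B$. For small $\ell>0$, let $W_\ell$ be the set of
$P\in\mathcal B$ for which $h+P$ has an $r$-channel with $\ell/2\leq r\leq\ell$. We
show that $W_\ell$ has outer measure at most $C\ell$. The Borel--Cantelli lemma,
applied with $\ell=2^{-i}$, then gives the result.

Put $\delta=\ell^\sigma$. At most $C\ell^{-n^2}$ subspaces $\Lambda$ can occur. Fix
one, of dimension $d$, and fix orthonormal coordinates $(u,v)$ on
$\Lambda\times\Lambda^\perp$. Along a channel, $v$ stays within $\delta$ of its
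initial value. Hence $d\geq1$ and some coordinate of $u$ varies by at least
$\ell/(4n)$. At the cost of a factor $n$ in the count, we may assume that it is
$u_1$.

The channel then contains points $y_1,\dots,y_n$ whose coordinates $u_1$ are
consecutive multiples of $\ell/(4n^2)$. Round their other $u$-coordinates to
$\delta\Z$, and replace their $v$-coordinates by those of $\Gamma(0)$, also rounded
to $\delta\Z$. This gives points $x_i$ with $\|x_i-y_i\|\leq C\delta$. The number of
possible configurations $(x_1,\dots,x_n)$ is at most
\[ C\ell^{-1}\delta^{-n(d-1)}\delta^{-(n-d)}=C\ell^{-1}\delta^{d-nd}. \]

Fix a configuration, and consider the linear map
$\Phi(P)=(\partial_uP(x_i))_{1\leq i\leq n}\in\R^{nd}$. If $P$ leads to this
configuration, then $\partial_uP(x_i)=-\partial_uh(y_i)+O(\delta)$. As $\nabla h$ is
Lipschitz, $\Phi$ sends all such $P$ into a set of diameter $C\delta$.

Moreover, $\Phi$ has a right inverse of norm at most $C\ell^{-2n}$. To see this,
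take
\[ P=P_1(u_1)+u_2P_2(u_1)+\dots+u_dP_d(u_1),\qquad P_1(0)=0. \]
Determine first $P_2,\dots,P_d$, and then $P_1'$, by Lagrange interpolation of
degree less than $n$ at the $n$ values of $u_1$. Each of these two steps costs a
factor $C\ell^{1-n}$.

It follows that the polynomials leading to the configuration project into a set of
diameter $C\delta\ell^{-2n}$ in the $nd$-dimensional space $(\ker\Phi)^\perp$. So
they have outer measure at most $C(\delta\ell^{-2n})^{nd}$. Summing over
configurations, the contribution of $\Lambda$ is at most
\[ C\ell^{-1}(\delta\ell^{-2n^2})^d\leq C\ell^{n^2+1}. \]
The sum over $\Lambda$ is at most $C\ell$.
\end{proof}

\paraga It remains to show that the degree cannot be lowered when $n\geq2$. Let
\[ h(I)=I_1I_2+I_1^2I_3+\dots+I_1^{n-1}I_n,\qquad \bar I=(I_2,\dots,I_n). \]
If $P$ has degree less than $n$, we can write
\[ h+P=P_0(\bar I)+\sum_{i=1}^{n-1}\big(I_{i+1}+P_i(\bar I)\big)I_1^i. \]
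For every sufficiently small $P$, the implicit function theorem gives a point
$\bar I_*$ near $0$ at which the $n-1$ brackets vanish. Then $h+P$ is constant on
the line $\bar I=\bar I_*$, so it is not Diophantine Morse. The Hamiltonian
$h+P+\eps\sin2\pi\theta_1$ has a solution with
\[ \theta_1(t)=0,\qquad\bar I(t)=\bar I_*,\qquad I_1(t)=-2\pi\eps t, \]
which drifts by $R/2$ in a time of order $\eps^{-1}$. This rules out the exponential
estimates, and also the polynomial estimates when $k$ is large, for all $P$ in a
neighbourhood of $0$. The proof of Theorem~\ref{intro2} is complete.

\end{document}
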